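\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ex}{\mathbb{E}}

\title{The $K$-User DM Broadcast Channel with Two Groupcast Messages: A Short Proof of the Inner Bound and an Application to the Combination Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
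A short and self-contained proof is given of the inner bound of Salman and Varanasi for two groupcast messages on the $K$-receiver discrete memoryless broadcast channel, for every message set expansion. The known argument first treats unique joint typicality decoding and then modifies it for the receivers that decode non-uniquely. Here every receiver picks the most likely tuple of its codewords. The analysis rests on one identity: the average likelihood of a false tuple equals the likelihood of the part it shares with the transmitted tuple. Markov's inequality then bounds the error probability. The proof needs no typical sets, packing lemma or limit theorem, and it does not distinguish private from common receivers. It also shows that the error probability decays exponentially. As an application, the capacity region of the combination network with two messages, each wanted by $K-1$ receivers, is derived from one explicit rate split and ordinary cut-set bounds.
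\end{abstract}

\section{Introduction}

A transmitter on a $K$-receiver discrete memoryless (DM) broadcast channel (BC) has two independent messages, each addressed to its own group of receivers. The groups may overlap in any way. This paper concerns the proof of the inner bound that Salman and Varanasi obtained for this problem \cite[Theorem 1]{SV}. The achievability results of \cite{SV} are all derived from that bound.

The bound combines several classical techniques. Superposition coding is due to Cover \cite{Cover} and Bergmans \cite{Bergmans}, and K\"orner and Marton showed that it is optimal for two receivers with nested messages \cite{KM}. For three receivers, Nair and El Gamal combined it with rate splitting and non-unique decoding \cite{NE}. The latter technique had also been used on the interference channel \cite{CMGE}. Romero and Varanasi organized superposition codes by a partial order, with one rate constraint for each down-set. They did so first for the multiple-access channel \cite{RVmac} and then, with up-set rate splitting, for the BC \cite{RVbc}.

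The proof in \cite[Appendix B]{SV} has two stages. It quotes the conditions of Romero and Varanasi for unique joint decoding. It then argues that, at a receiver wanting only one message, non-unique decoding removes the conditions that concern only the other message. The shortest complete form of this argument known to us is the textbook one \cite{EK}. It applies the law of large numbers to the transmitted codewords, and the packing lemma to each pattern of false codewords. The packing lemma in turn rests on the joint typicality lemma and on estimates for conditionally typical sets. Superposition with non-unique decoding is also covered by the general network coding theorem of Lee and Chung \cite{LC}, and Liu and Li give a one-shot framework based on the Poisson matching lemma \cite{LL}. These frameworks handle much more than the present problem and need correspondingly more machinery.

A separate line of work bounds the error of likelihood decoders directly, following Gallager \cite{Gallager}. It includes the multiple-access channel with a common message \cite{SW} and two-layer superposition codes \cite{KaM,SMG}. Bandemer, El Gamal and Kim \cite{BEK} discuss the rule that maximizes the likelihood jointly over wanted and unwanted messages, which they call simultaneous maximum likelihood decoding. Their achievability proof, however, uses typicality.

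\subsection{Main Contributions}

We prove \cite[Theorem 1]{SV} in full by analyzing that rule. The proof is simpler than the typicality argument in three respects.
\begin{enumerate}
\item There is one decoder and one case. The decoder has no threshold and no uniqueness test, so non-unique decoding needs no separate treatment.
\item The typical sets and the lemmas about them are replaced by identity \eqref{eq:key} below, which is the law of total probability. No coding theorem or coding lemma is quoted.
\item There is no error event for an atypical transmitted tuple, and no limit theorem is used. Each error term is bounded by a constant times the $n$th power of a number less than one.
\end{enumerate}
The same proof gives exponential decay of the error probability and applies to any number of messages.

The code ensemble and the grouping of errors by down-sets are those of \cite{RVmac,RVbc,SV}. The decoding rule is the one in \cite{BEK}. The bounding steps are those of Gallager \cite{Gallager}, in the form of the random-coding union bound \cite{PPV,SMG}. Our contribution is to show that, through \eqref{eq:key}, these steps handle an arbitrary order of layers and all receivers at once.

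We also shorten the proof of the capacity result \cite[Theorem 4]{SV} for the combination network. The proof in \cite{SV}, like that of its later extension to four messages \cite{SVdiamond}, uses Fourier--Motzkin elimination and a converse based on submodularity. We need neither.

Section \ref{sec:model} fixes the notation. The inner bound is proved in Section \ref{sec:main} and applied to the combination network in Section \ref{sec:comb}. Section \ref{sec:conc} concludes.

\section{System Model and Preliminaries}
\label{sec:model}

\subsection{System Model}

The channel $p(y_1,\dots,y_K|x)$ is memoryless. All alphabets, including those of auxiliary variables, are finite, and information is measured in bits. Let $\sP$ be the family of non-empty subsets of $[1:K]$, and let $\sE=\{S_1,S_2\}\subseteq\sP$. For $S\in\sE$, the message $M_S$ is wanted by the receivers in $S$. At block length $n$ it is uniform on $\lceil 2^{nR_S}\rceil$ values, and the messages are independent.

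A rate pair is \emph{achievable} if there are codes for which the probability that some receiver gets a wanted message wrong tends to zero as $n\to\infty$. The \emph{capacity region} is the closure of the set of achievable pairs.

\subsection{Ordered Sets and Product Distributions}

Fix a \emph{message set expansion}, that is, a family $\sF$ with $\sE\subseteq\sF\subseteq\sP$. For $T\in\sF$ and $j\in[1:K]$, put
\[
\up T=\{T'\in\sF:T'\supseteq T\},\qquad T^+=\up T\setminus\{T\},\qquad \sW_j=\{T\in\sF:j\in T\}.
\]
A family $\sA\subseteq\sF$ is an \emph{up-set} if $T\in\sA$ implies $\up T\subseteq\sA$. Each $\sW_j$ is an up-set. A family $\sB\subseteq\sW_j$ is a \emph{down-set of $\sW_j$} if it contains every member of $\sW_j$ that is a subset of one of its members. Equivalently, $\sW_j\setminus\sB$ is an up-set. A family used as a subscript denotes a tuple, as in $U_\sA=(U_T:T\in\sA)$.

We use the following familiar property of sequential sampling.

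\begin{lemma}
\label{lem:prod}
Let finitely many random variables be drawn in turn, each from a conditional pmf given some earlier ones, called its parents. If a subfamily contains the parents of all its members, then its joint pmf is the product of the conditional pmfs of its members.
\end{lemma}

\begin{proof}
In the product of all the conditional pmfs, sum out the variables outside the subfamily, latest first. At its turn, each occurs only in its own factor, which sums to one.
\end{proof}

\section{The Achievable Rate Region: Two Messages}
\label{sec:main}

\begin{theorem}[{\cite[Theorem 1]{SV}}]
\label{th:main}
Let $\sE\subseteq\sF\subseteq\sP$. Let $X$ be a function of random variables $(Q,U_\sF)$ with
\begin{equation}
\label{eq:fact}
p(q,u_\sF)=p(q)\prod_{T\in\sF}p(u_T|q,u_{T^+}).
\end{equation}
Given split rates $R_{S\to T}\ge0$ for $S\in\sE$ and $T\in\up S$, put
\[
R_S=\sum_{T\in\up S}R_{S\to T},\qquad
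\hat R_T=\sum_{S\in\sE:\,S\subseteq T}R_{S\to T},\qquad
\hat R(\sB)=\sum_{T\in\sB}\hat R_T.
\]
Suppose that
\begin{equation}
\label{eq:cond}
\hat R(\sB)\le I(U_\sB;Y_j|U_{\sW_j\setminus\sB},Q)
\end{equation}
holds
\begin{enumerate}
\item[(a)] for every down-set $\sB$ of $\sW_j$, when $j\in S_1\cap S_2$ (a private receiver);
\item[(b)] for every down-set $\sB$ of $\sW_j$ with $S_i\in\sB$, when $j$ belongs to $S_i$ only (a common receiver).
\end{enumerate}
Then $(R_{S_1},R_{S_2})$ lies in the capacity region. More precisely, for every $\theta\in(0,1)$ the pair $(\theta R_{S_1},\theta R_{S_2})$ is achievable, with an error probability that decays exponentially in $n$.
\end{theorem}

In \cite{SV} the pair itself is called achievable. As usual with non-strict inequalities, this refers to the closed region: even on a binary symmetric channel, the error probability does not vanish at a rate exactly equal to capacity \cite{PPV}.

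\begin{proof}
Write $V_\sA=(Q,U_\sA)$. Boldface denotes sequences of length $n$. With boldface arguments, $p$ denotes the $n$-fold product of the corresponding single-letter pmf.

\emph{The code.} Represent $M_S$ injectively by a tuple of pieces $M_{S\to T}$, $T\in\up S$, where $M_{S\to T}$ has $\lceil2^{n\theta R_{S\to T}}\rceil$ possible values. Let $m_T$ collect the pieces assigned to $T$, and let $m=m_\sF$.

Draw $\bQ$ from $p(\mathbf q)$. Then go through the sets $T\in\sF$, larger sets first. For each value of $m_{\up T}$, draw a fresh codeword $\bU_T(m_{\up T})$ from $p(\bu_T|\bv_{T^+})$, conditioning on $\bQ$ and on the codewords already drawn for $m_{T^+}$. For an up-set $\sA$, let $\bV_\sA(m)$ consist of $\bQ$ and the codewords $\bU_T(m_{\up T})$, $T\in\sA$. It depends on $m$ only through $m_\sA$.

To send $m$, apply the function defining $X$ to $\bV_\sF(m)$, letter by letter. Receiver $j$ chooses a tuple $m'=m'_{\sW_j}$ that maximizes the likelihood
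\[
p\big(\by_j\,\big|\,\bV_{\sW_j}(m')\big).
\]
It reads its messages from $m'$. This is possible because $j\in S$ implies $\up S\subseteq\sW_j$.

\emph{Rivals.} Fix the transmitted tuple $m$, a set $S\in\sE$ and a receiver $j\in S$. Abbreviate $\sW=\sW_j$, $Y=Y_j$ and $\bV_\sA=\bV_\sA(m)$. Call $m'$ a \emph{rival} if $m'_{\up S}\ne m_{\up S}$. Receiver $j$ can get $M_S$ wrong only if some rival is at least as likely as $m_\sW$. The \emph{pattern} of a rival is
\[
\sB=\{T\in\sW: m'_{\up T}\ne m_{\up T}\}.
\]
This is a down-set of $\sW$ that contains $S$, so \eqref{eq:cond} holds for it under either (a) or (b). Put $\sA=\sW\setminus\sB$. A rival of pattern $\sB$ agrees with $m$ on $\sA$. Hence there are at most $c\,2^{n\theta\hat R(\sB)}$ such rivals, where $c=2^{|\sE||\sF|}$ absorbs the rounding. If $\hat R(\sB)=0$ there are none, so we may assume $\hat R(\sB)>0$.

\emph{The identity.} Let $m'$ be a rival of pattern $\sB$. Its codewords on $\sA$ are those of $m$. Its codewords on $\sB$, denoted $\bU'_\sB$, are different entries of the codebook. Regard $\bY$ as drawn last, with parents $\bV_\sF$. The family $(\bV_\sF,\bY,\bU'_\sB)$ contains the parents of all its members. By Lemma \ref{lem:prod} its pmf is
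\begin{equation}
\label{eq:joint}
p(\bv_\sF,\by)\prod_{T\in\sB}p(\bu'_T|\bv'_{T^+})
=p(\bv_\sF,\by)\,p(\bu'_\sB|\bv_\sA),
\end{equation}
where $\bv'_\sW=(\bv_\sA,\bu'_\sB)$. The equality holds because Lemma \ref{lem:prod}, applied to \eqref{eq:fact} and the up-sets $\sW$ and $\sA$, shows that the product over $\sB$ is $p(\bv'_\sW)/p(\bv_\sA)$. Therefore
\begin{equation}
\label{eq:key}
\Ex\big[\,p(\bY|\bV_\sW(m'))\,\big|\,\bV_\sF,\bY\big]
=\sum_{\bu'_\sB}p(\bu'_\sB|\bV_\sA)\,p(\bY|\bV_\sA,\bu'_\sB)
=p(\bY|\bV_\sA).
\end{equation}

\emph{The bound.} By \eqref{eq:key} and Markov's inequality, given $(\bV_\sF,\bY)$, the rival $m'$ is at least as likely as $m_\sW$ with probability at most $p(\bY|\bV_\sA)/p(\bY|\bV_\sW)$. Let $P_\sB$ be the probability that this happens for some rival of pattern $\sB$. For $0\le\rho\le1$, the union bound and the inequality $\min\{1,cz\}\le cz^\rho$ give
\begin{equation}
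\label{eq:bound}
P_\sB\le\Ex\min\left\{1,\;c\,2^{n\theta\hat R(\sB)}\frac{p(\bY|\bV_\sA)}{p(\bY|\bV_\sW)}\right\}\le c\,g(\rho)^n,
\qquad
g(\rho)=\Ex\left[\left(2^{\theta\hat R(\sB)}\frac{p(Y|V_\sA)}{p(Y|V_\sW)}\right)^{\!\rho}\,\right].
\end{equation}
Here we used that the letters of $(\bV_\sF,\bY)$ are i.i.d., by \eqref{eq:joint}. Both probabilities in the last ratio are positive on the support of $(V_\sW,Y)$, so $g$ is a finite sum of exponentials in $\rho$. We have $g(0)=1$ and, by \eqref{eq:cond},
\[
g'(0)=\big(\theta\hat R(\sB)-I(U_\sB;Y|U_\sA,Q)\big)\ln2\le-(1-\theta)\hat R(\sB)\ln 2<0.
\]
Thus $g(\rho)<1$ for some small $\rho>0$, and $P_\sB$ decays exponentially, uniformly in $m$. The number of triples $(S,j,\sB)$ does not depend on $n$. So the error probability, averaged over messages and codebooks, decays exponentially, and for each $n$ some codebook does at least as well as the average.
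\end{proof}

\begin{remark}[Any number of messages]
The proof uses \eqref{eq:cond} only when $j\in S\in\sE$ and $\sB$ is a down-set of $\sW_j$ containing $S$. It never uses $|\sE|=2$. This single condition therefore gives an inner bound for every message set $\sE\subseteq\sP$. For two messages it is equivalent to (a) and (b), because a down-set containing neither $S_1$ nor $S_2$ has $\hat R(\sB)=0$ at a private receiver.
\end{remark}

\begin{remark}[Non-unique decoding]
A tuple that differs from $m$ only outside $\up S$ may well be the most likely one. It yields the correct $M_S$, so it is not a rival. The inequalities that \cite{SV} removes in its second stage thus never arise.
\end{remark}

\begin{example}
Take $K=3$, $\sE=\{1,23\}$ and $\sF=\sP$, as in \cite[Example 1]{SV}, where $23$ stands for $\{2,3\}$ and so on. Receiver 2 has $\sW_2=\{2,12,23,123\}$, and a rival must differ from $m$ in $m_{123}$ or $m_{23}$. If it differs in $m_{123}$, its pattern is $\sW_2$. Otherwise its pattern is $\{2,12,23\}$ or $\{2,23\}$, according as it differs in $m_{12}$ or not. These patterns give the three inequalities listed for this receiver in \cite{SV}. The layer $U_2$ has rate zero and needs no special care. It appears in each pattern because its codeword is indexed by $m_{\up 2}$.
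\end{example}

\section{Capacity Region for the Combination Network}
\label{sec:comb}

In this section $\sF=\sP$ and $K\ge2$. The input of the combination network is $X=(X_T:T\in\sP)$, where $X_T$ takes $2^{C_T}$ values, and receiver $j$ observes $Y_j=X_{\sW_j}$. Write $C(\sB)=\sum_{T\in\sB}C_T$. Let
\[
S_1=[1:K]\setminus\{K\},\qquad S_2=[1:K]\setminus\{K-1\},\qquad \sD=\sW_{K-1}\cap\sW_K,
\]
and abbreviate $R_i=R_{S_i}$ and $R=R_1+R_2$.

\begin{theorem}[{cf.\ \cite[Theorem 4]{SV}}]
\label{th:comb}
The capacity region of the combination network for $\sE=\{S_1,S_2\}$ consists of the non-negative pairs with
\begin{align}
R_1&\le C(\sW_{K-1}), & R_2&\le C(\sW_K),\label{eq:c1}\\
R&\le C(\sW_{K-1}\cup\sW_K), & R&\le C(\sW_j)\quad(1\le j\le K-2).\label{eq:c2}
\end{align}
\end{theorem}

\begin{proof}
A set $J$ of receivers jointly observes at most $nC(\bigcup_{j\in J}\sW_j)$ bits. Fano's inequality for $J=\{K-1\}$, $\{K\}$, $\{K-1,K\}$ and $\{j\}$ gives the converse.

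For achievability, use Theorem \ref{th:main} with $Q$ constant and the $U_T=X_T$ independent and uniform, as in \cite{RVbc,SV}. Then \eqref{eq:cond} reads $\hat R(\sB)\le C(\sB)$. Choose $R_{S_i\to S_i}=r_i$, where
\[
r_1=\max\{0,R-C(\sW_K)\},\qquad r_2=\max\{0,R-C(\sW_{K-1})\},
\]
and assign the rest of each message to $[1:K]$. By \eqref{eq:c1}, $r_i\le R_i$. Let $\sB$ be a down-set of $\sW_j$.

If $[1:K]\in\sB$, then $\sB=\sW_j$. In this case $\hat R(\sB)$ is $R$ for $j\le K-2$, $R-r_2$ for $j=K-1$, and $R-r_1$ for $j=K$. Each is at most $C(\sW_j)$.

Otherwise $\hat R(\sB)$ is the sum of those $r_i$ with $S_i\in\sB$. If $S_1\in\sB$, then $j\ne K$ and $\sB\supseteq\sW_j\setminus\sW_K$. By \eqref{eq:c2},
\[
R\le C(\sW_j\cup\sW_K)\le C(\sW_K)+C(\sB),
\]
so $r_1\le C(\sB)$. Symmetrically, $r_2\le C(\sB)$ if $S_2\in\sB$. This leaves the case in which $S_1,S_2\in\sB$ and $r_1,r_2>0$. Then $j\le K-2$ and $\sB\supseteq\sW_j\setminus\sD$, so \eqref{eq:c2} gives
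\[
r_1+r_2=2R-C(\sW_{K-1}\cup\sW_K)-C(\sD)\le C(\sW_j)-C(\sD)\le C(\sB).\qedhere
\]
\end{proof}

\begin{remark}[A redundant family of inequalities]
In addition to \eqref{eq:c1} and \eqref{eq:c2}, \cite[Theorem 4]{SV} lists
\[
2R\le C(\sW_j\setminus\sD)+C(\sW_{K-1})+C(\sW_K)\qquad(1\le j\le K-2).
\]
The right side equals $C(\sW_j\setminus\sD)+C(\sD)+C(\sW_{K-1}\cup\sW_K)$, which is at least $C(\sW_j)+C(\sW_{K-1}\cup\sW_K)$. These inequalities therefore follow from \eqref{eq:c2}, and the two regions coincide.
\end{remark}

\section{Conclusion}
\label{sec:conc}

The inner bound of Salman and Varanasi follows from one averaging identity for the likelihood of a false codeword tuple. The same short argument covers every expansion $\sF$, both kinds of receiver and any number of messages, and it gives exponentially small error probability. For two messages each wanted by $K-1$ receivers of a combination network, one explicit rate split shows that the bound meets the cut-set bound.

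\end{document}
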